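\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A short proof of rigidity for the dHYM equation]{A Short Proof of Rigidity for the Deformed Hermitian-Yang-Mills Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Jin showed that a deformed Hermitian-Yang-Mills metric over a compact K\"ahler manifold with nonnegative orthogonal bisectional curvature has parallel curvature $F$, provided that $-\frac1C\omega<\sqrt{-1}F<C\omega$ for some $C>0$. We give a short proof which needs no assumption on $F$. It compares $\sqrt{-1}F$ with the form of constant trace in its class, and never differentiates the nonlinear equation along the manifold. The same argument shows that every holomorphic line bundle over such a manifold carries a solution, and it also proves rigidity for the J-equation.
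\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold, $n=\dim_{\mathbb C}X$, and $L\to X$ is a holomorphic line bundle. As in \cite{HJ,JY}, the curvature of a smooth Hermitian metric $h$ on $L$ is normalized as $F=-\frac12\partial\bar\partial\log h$. If $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $\sqrt{-1}F$ with respect to $\omega$, then the function
\[
\zeta=\frac{(\omega-F)^n}{\omega^n}=\prod_{i=1}^n(1+\sqrt{-1}\lambda_i)
\]
never vanishes, and $\sum_i\arctan\lambda_i$ is a continuous choice of its argument.

\begin{defn}
We call $h$ a deformed Hermitian-Yang-Mills (dHYM) metric if $\zeta$ has constant argument, that is, if
\begin{equation}\label{eqn-dHYM}
\sum_{i=1}^n\arctan\lambda_i=\hat\theta
\end{equation}
for a real constant $\hat\theta$. This constant is then an argument of $\int_X\zeta\,\omega^n$.
\end{defn}

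The equation goes back to Mari\~no-Minasian-Moore-Strominger \cite{MMMS} and Leung-Yau-Zaslow \cite{LYZ}, and is the mirror of the special Lagrangian equation. In \cite{JY}, Jacob-Yau proved that a solution is unique up to scaling. In \cite{CJY}, Collins-Jacob-Yau obtained solutions from subsolutions of supercritical phase. We are concerned with background metrics of the following kind.

\begin{defn}
The orthogonal bisectional curvature of $\omega$ is nonnegative if $R_{i\bar ik\bar k}\ge0$ for all $i\ne k$, in every unitary frame at every point. It is strictly positive at $p$ if all these inequalities are strict at $p$.
\end{defn}

Under this nonnegativity condition, Jacob-Yau \cite{JY} used a parabolic flow to solve \eqref{eqn-dHYM} on high powers of an ample line bundle, and Han-Jin \cite{HJ} studied the rigidity of solutions. We prove the following form of the main theorem of \cite{HJ}.

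\begin{thm}\label{thm-main}
Suppose that $(X,\omega)$ has nonnegative orthogonal bisectional curvature and that $h$ is a dHYM metric on $L$. Then $F$ is parallel with respect to $\omega$, so $\lambda_1,\dots,\lambda_n$ are constant. If moreover the orthogonal bisectional curvature is strictly positive at one point, then $\sqrt{-1}F$ is a constant multiple of $\omega$.
\end{thm}

In \cite[Theorem 1.1]{HJ}, Han-Jin proved this when all $\lambda_i$ lie in an interval $(-\frac1C,C)$. They differentiate \eqref{eqn-dHYM} twice and apply the linearized operator to $\log\prod_i(1+\lambda_i^2)$. After cancellations, the terms quadratic in $\nabla F$ carry factors $1+\lambda_i\lambda_j$, and the restriction on the eigenvalues makes these positive. We know of no other proof in the literature.

We avoid this computation, and with it the restriction, by using the curvature hypothesis only on a linear equation. The form of constant trace in the class of $\sqrt{-1}F$ is parallel, so it has constant phase. The maximum principle then forces $\sqrt{-1}F$ to equal it.

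Both steps are known separately, and our contribution is to observe that together they give Theorem \ref{thm-main}. The first is Bochner's argument for harmonic $(1,1)$-forms; see Goldberg-Kobayashi \cite{GK}, Howard-Smyth-Wu \cite{HSW} and, for the present curvature condition, Gu-Zhang \cite[Theorem 2.1]{GZ}. Han-Jin also use it, after their main theorem, to compute $\dim H^{1,1}$ \cite[Proposition 2.1]{HJ}. The second is a slight shortening of the proof of the Jacob-Yau uniqueness theorem given by Collins-Xie-Yau \cite[Section 2]{CXY}. Forms with constant eigenvalues have been used to solve nonlinear equations before. Chau-Tam \cite{CT}, following Wu-Yau-Zheng \cite{WYZ}, did so for a degenerate Monge-Amp\`ere equation, and Correa \cite{Co} did so for the dHYM equation on rational homogeneous varieties. We assume none of these results and prove both steps in full.

The argument uses little about $\arctan$ beyond the positivity of its derivative. It therefore also gives the rigidity theorem \cite[Theorem 1.2]{HJ} for the J-equation of Donaldson \cite{Don}.

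\begin{thm}\label{thm-J}
Suppose that $(X,\omega)$ has nonnegative orthogonal bisectional curvature and that $\alpha$ is a K\"ahler form with $\Tr_\alpha\omega$ constant. Then $\alpha$ is parallel with respect to $\omega$. If moreover the orthogonal bisectional curvature is strictly positive at one point, then $\alpha$ is a constant multiple of $\omega$.
\end{thm}

Section \ref{sec-prelim} fixes the notation and states the two textbook facts that we use. Theorems \ref{thm-main} and \ref{thm-J} are proved in Sections \ref{sec-main} and \ref{sec-J}.

\section{Rigidity for the Deformed Hermitian-Yang-Mills Equation and the J-equation}

\subsection{Preliminaries}\label{sec-prelim}
We write $\omega=\frac{\sqrt{-1}}2g_{i\bar j}\,dz^i\wedge d\bar z^j$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, and $\nabla$ denotes the Levi-Civita connection of $\omega$. A real form $\beta=\frac{\sqrt{-1}}2\beta_{i\bar j}\,dz^i\wedge d\bar z^j$ determines a self-adjoint endomorphism $\omega^{-1}\beta$ of $T^{1,0}X$, with entries $g^{j\bar l}\beta_{i\bar l}$. At the center of holomorphic normal coordinates,
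\begin{equation}\label{eqn-normal}
g_{i\bar j}=\delta_{ij},\qquad dg_{i\bar j}=0,\qquad
R_{i\bar ik\bar k}=-\partial_k\partial_{\bar k}g_{i\bar i}=\partial_k\partial_{\bar k}g^{i\bar i}\quad\text{(no sum)}.
\end{equation}

We use two standard facts about smooth real functions on the compact connected manifold $X$.
\begin{itemize}
\item[(P)] \emph{Poisson equation} \cite[Chapter 4]{A}. If $\int_Xf\,\omega^n=0$, then $f=\Delta u$ for a smooth real function $u$.
\item[(M)] \emph{Strong maximum principle} \cite[Theorem 3.5]{GT}. Let $a^{i\bar j}$ be a smooth positive definite Hermitian tensor. If $a^{i\bar j}\partial_i\partial_{\bar j}u$ is everywhere $\ge0$, or everywhere $\le0$, then $u$ is constant.
\end{itemize}

For a Hermitian matrix $K$, let $\Theta(K)$ be the sum of the arctangents of its eigenvalues. This is a continuous, hence smooth, argument of the nonvanishing function $\det(I+\sqrt{-1}K)$. Along a smooth path of Hermitian matrices we therefore have
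\begin{equation}\label{eqn-variation}
\frac{d}{dt}\Theta(K)=\operatorname{Re}\Tr\bigl((I+\sqrt{-1}K)^{-1}\dot K\bigr)=\Tr\bigl((I+K^2)^{-1}\dot K\bigr).
\end{equation}
The second equality holds because $(I+\sqrt{-1}K)^{-1}=(I-\sqrt{-1}K)(I+K^2)^{-1}$ and a product of two Hermitian matrices has real trace.

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-main}

\begin{proof}
Put $\alpha=\sqrt{-1}F$. Applying (P) to $\Tr_\omega\alpha$ minus its mean, we find $u$ such that the closed real form
\[
\beta=\alpha-\tfrac{\sqrt{-1}}2\partial\bar\partial u
\]
has constant trace. Let $B=\omega^{-1}\beta$, with eigenvalues $\mu_1\le\dots\le\mu_n$.

\smallskip
\emph{Step 1: $\beta$ is parallel.}
Fix a point and choose normal coordinates centered there in which $B=\operatorname{diag}(\mu_1,\dots,\mu_n)$ at the center. By \eqref{eqn-normal}, at this point
\[
D_{ik}:=\partial_k\partial_{\bar k}B^i_i=\partial_k\partial_{\bar k}\beta_{i\bar i}+\mu_iR_{i\bar ik\bar k}\qquad\text{(no sum)}.
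\]
Since $\beta$ is closed, $\partial_k\partial_{\bar k}\beta_{i\bar i}=\partial_i\partial_{\bar k}\beta_{k\bar i}=\partial_i\partial_{\bar i}\beta_{k\bar k}$. As $R_{i\bar ik\bar k}=R_{k\bar ki\bar i}$, this gives $D_{ik}-D_{ki}=(\mu_i-\mu_k)R_{i\bar ik\bar k}$. Since $\Tr B$ is constant, $\sum_kD_{ki}=0$ for each $i$. Hence
\begin{equation}\label{eqn-Bochner}
\begin{split}
\tfrac12\Delta\Tr (B^2)
&=\sum_k\Tr(\partial_kB\,\partial_{\bar k}B)+\sum_{i,k}\mu_i(D_{ik}-D_{ki})\\
&=\sum_{i,j,k}|\nabla_k\beta_{i\bar j}|^2+\sum_{i<k}R_{i\bar ik\bar k}(\mu_i-\mu_k)^2\ \ge\ 0.
\end{split}
\end{equation}
By (M), $\Tr(B^2)$ is constant, so both sums in the last line vanish everywhere. As $\beta$ is real, the first gives $\nabla\beta=0$, and so the $\mu_i$ are constant. If the orthogonal bisectional curvature is strictly positive at a point, the second shows that these constants are equal, so $\beta=\mu_1\omega$.

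\smallskip
\emph{Step 2: $\alpha=\beta$.}
Let $K_t=\omega^{-1}(\beta+t(\alpha-\beta))$ for $0\le t\le1$. By \eqref{eqn-variation},
\begin{equation}\label{eqn-compare}
\Theta(K_1)-\Theta(K_0)=\Tr\bigl(A\,\omega^{-1}(\alpha-\beta)\bigr),\qquad A=\int_0^1(I+K_t^2)^{-1}\,dt.
\end{equation}
The endomorphism $A$ is smooth and positive definite, and $\alpha-\beta=\frac{\sqrt{-1}}2\partial\bar\partial u$. Thus the right side has the form $a^{i\bar j}\partial_i\partial_{\bar j}u$ with $a^{i\bar j}$ as in (M). On the left, $\Theta(K_1)$ is constant by \eqref{eqn-dHYM}, and $\Theta(K_0)=\sum_i\arctan\mu_i$ is constant by Step 1. A constant does not change sign, so (M) shows that $u$ is constant. Therefore $\sqrt{-1}F=\beta$, and Step 1 gives all the assertions.
\end{proof}

\begin{rem}
The eigenvalue condition of \cite{HJ} does exclude solutions. On $\mathbb{C}P^1\times\mathbb{C}P^1$, with a suitably scaled product Fubini-Study form, the standard metric on $\mathcal O(a,-b)$ has constant eigenvalues $-b$ and $a$, so it is dHYM. When $a,b\ge1$, no interval $(-\frac1C,C)$ contains both eigenvalues.
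\end{rem}

The proof also settles existence, with no condition on $L$ or on the phase.

\begin{cor}
If $(X,\omega)$ has nonnegative orthogonal bisectional curvature, then every holomorphic line bundle on $X$ has a dHYM metric. The dHYM metrics are exactly the Hermitian-Yang-Mills metrics, that is, those with $\Tr_\omega(\sqrt{-1}F)$ constant.
\end{cor}

\begin{proof}
A Hermitian-Yang-Mills metric has constant $\lambda_i$ by Step 1, so it satisfies \eqref{eqn-dHYM}. The converse follows from Theorem \ref{thm-main}. Finally, let $h$ be any metric, and choose $u$ and $\beta$ as above. The curvature $F'$ of $e^uh$ satisfies $\sqrt{-1}F'=\beta$, so $e^uh$ is Hermitian-Yang-Mills.
\end{proof}

\begin{rem}
The curvature of $\omega$ enters only through the last sum in \eqref{eqn-Bochner}. Parallelism and existence therefore hold whenever $\sum_{i<k}R_{i\bar ik\bar k}(\xi_i-\xi_k)^2\ge0$ for all unitary frames and all $\xi\in\mathbb R^n$. This is the weaker curvature condition used in \cite{CT,WYZ}.
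\end{rem}

\subsection{Proof of Theorem \ref{thm-J}}\label{sec-J}

\begin{proof}
The construction of $u$ and $\beta$, and Step 1, apply to any closed real $(1,1)$-form $\alpha$. At a maximum point of $u$ we have $\beta\ge\alpha>0$. Since the eigenvalues of $\beta$ are constant, $\beta>0$ everywhere, and so $K_t>0$ for $0\le t\le1$. In place of \eqref{eqn-compare} we have
\[
\Tr (K_0^{-1})-\Tr (K_1^{-1})=\Tr\bigl(A\,\omega^{-1}(\alpha-\beta)\bigr),\qquad A=\int_0^1K_t^{-2}\,dt>0.
\]
The left side equals the constant $\sum_i\mu_i^{-1}-\Tr_\alpha\omega$. By (M), $u$ is constant, and hence $\alpha=\beta$.
\end{proof}

\end{document}
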